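\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\kn}{\mathit{log}}
\newcommand{\tp}{\mathit{top}}
\newcommand{\an}{\mathit{an}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Pii}{\Pi_\infty}
\newcommand{\Pip}{\widehat{\Pi}_\infty}

\begin{document}

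\title[Kato-Nakayama spaces and infinite root stacks]
{Kato-Nakayama spaces, infinite root stacks, and a short proof of the
profinite comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a fine saturated log scheme locally of finite type over $\bC$.
Carchedi, Scherotzke, Sibilla and Talpo proved that the Kato-Nakayama space
and the infinite root stack of $X$ have the same profinite homotopy type.
We give a short proof of their theorem in its full generality. The
Kato-Nakayama space maps properly to each finite root stack, the fibers are
tori, and extracting a further $m$-th root acts on these tori as the $m$-th
power map. The theorem then follows from proper base change and the Leray
spectral sequence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The log structure of a fine saturated log scheme $X$, locally of finite type
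over $\bC$, can be turned into geometry in two ways. The Kato-Nakayama space
$X_\kn$ of \cite{KN} replaces a point where the log structure has rank $r$
by a torus $(S^1)^r$. The root stack $\sqrt[n]{X}$ of \cite{BV} gives the
same point a stabilizer group $(\bZ/n)^r$. As $n$ varies the root stacks
form a pro-object, the infinite root stack $\sqrt[\infty]{X}$ of \cite{TV1}.
Carchedi, Scherotzke, Sibilla and Talpo showed that profinite completion
does not distinguish between the two constructions
\cite[Proposition 4.1 and Theorem 6.4]{CSST}. The purpose of this paper is
to give a simpler proof of their result.

\begin{theorem*}[see Theorem \ref{thm:main}]
For every fine saturated log scheme $X$ locally of finite type over $\bC$
there is a canonical morphism of pro-topological stacks
$\Phi_X\colon X_\kn\to\sqrt[\infty]{X}_\tp$, and
\[
\Pip(\Phi_X)\colon \Pip(X_\kn)\longrightarrow
\Pip\bigl(\sqrt[\infty]{X}_\tp\bigr)
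\]
is an equivalence of profinite spaces.
\end{theorem*}

The scheme need not be quasi-compact, separated or connected, and the rank
of the log structure may be unbounded. The map is the same as the one in
\cite{CSST} (Remark \ref{rmk:same}).

\subsection{The fibers of the comparison map}

The proof in \cite{CSST} regards both sides as families over $X_\an$. It
stratifies $X$ by rank, triangulates the stratification locally, and finds
neighborhoods over which both families retract onto a central fiber. The
central fibers are compared using the goodness of $\bZ^r$ in the sense of
Serre, together with a comparison between two models of profinite spaces.
The resulting local equivalences are then glued along a hypercover.

We work over the root stacks instead, and look at the fibers of the maps
$\Phi_n\colon X_\kn\to\sqrt[n]{X}_\tp$ themselves. The map $\Phi_n$ is the
Kato-Nakayama projection of the log stack $\sqrt[n]{X}$, so it is proper and
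its fibers are tori. The only other geometric fact we need is this:
\begin{quote}
\emph{a fiber of $\Phi_{mn}$ maps to the corresponding fiber of $\Phi_n$ by
$z\mapsto z^m$.}
\end{quote}
The $m$-th power map of a torus trivializes every torsor under a group of
order $m$, and it kills all cohomology of positive degree with $m$-torsion
coefficients. By proper base change, it follows that in the limit over $n$
the root stacks have the same finite torsors and the same cohomology with
finite coefficients as $X_\kn$. These two invariants detect profinite
equivalences.

The integer $m$ depends only on the coefficients, and not on the point or
the rank. For this reason the argument applies to all of $X$ at once, and
none of the steps of \cite{CSST} listed above is needed. In particular we
never compute the homotopy type of a root stack, even locally.

\subsection{Relation to earlier work}

The chart-free construction of $\Phi_X$ that we use comes from Talpo and
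Vistoli, who extended the Kato-Nakayama construction to log stacks and
observed that $(\sqrt[n]{X})_\kn\simeq X_\kn$ \cite[Section 4]{TV2}. The
local calculation behind it goes back to \cite[Lemma 2.2]{KN} and
\cite[Proposition 4.4]{CSST}. The criterion for profinite equivalences in
Section \ref{sec:prof} is a version, without base points or connectedness,
of a theorem of Artin and Mazur \cite[Theorem 4.3]{AM}. We include proofs of
both ingredients.

The closest precedent for our cohomological step is the comparison of log
\'etale and log Betti cohomology by Kato and Nakayama
\cite[Theorem 0.2(1)]{KN}, and its analytic form due to Nakkajima
\cite[Theorem 3.7]{Na}; see also \cite[Section 3]{IKN}. These results
concern the Kummer \'etale topos, and the principle that extracting roots
kills torsion classes is familiar from that setting. Our argument can also
be read as a Vietoris-Begle theorem for a map whose fibers are solenoids.
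What we add is the observation that this principle, applied to the fibers of
the maps $\Phi_n$, proves the homotopical theorem directly, with no use of
Kummer \'etale sites or of algebraic-to-analytic comparison theorems. The
later papers \cite{TV2,CSST2,AT} quote the theorem from \cite{CSST}, and we
know of no other proof in the literature.

\subsection*{Description of content}

Sections \ref{sec:prof} and \ref{sec:stacks} contain the general topological
tools. The map $\Phi_X$ is constructed in Section \ref{sec:map}, its fibers
are described in Section \ref{sec:fibers}, and the theorem is proved in
Section \ref{sec:equiv}. Section \ref{sec:etale} records the consequence for
\'etale homotopy types. Appendix \ref{app} lists the basic properties of
Kato-Nakayama spaces and root stacks that we take from the literature.

\subsection*{Notations and conventions}

Log schemes and log stacks are fine, saturated and locally of finite type
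over $\bC$. The log structure is denoted by $M$ and its characteristic sheaf
by $\overline{M}$. Inverse systems are indexed by the positive integers,
ordered by divisibility. We write $\cS$ for the $\infty$-category of spaces,
and $\Hom(Z,V)$ for a mapping space in $\cS$. A local system and its
pullbacks are denoted by the same letter.

\section{Profinite equivalences}\label{sec:prof}

A space $V$ is \textbf{$\pi$-finite} if $\pi_0V$ and all homotopy groups of
$V$ are finite, and the latter vanish in large degrees. A \textbf{profinite
space} is a pro-object in $\pi$-finite spaces, or equivalently a left exact
functor from $\pi$-finite spaces to $\cS$ \cite[Section 3.6]{Lu}. The
\textbf{profinite completion} of an inverse system of spaces $(Z_n)$ is the
functor $V\mapsto\varinjlim_n\Hom(Z_n,V)$. Thus a map $Z\to(Z_n)$ becomes an
equivalence after profinite completion exactly when
\begin{equation}\label{eq:test}
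\varinjlim_n\Hom(Z_n,V)\longrightarrow\Hom(Z,V)
\end{equation}
is an equivalence for every $\pi$-finite $V$.

\begin{lemma}\label{lem:criterion}
Let $Z\to(Z_n)$ be a map from a space to an inverse system of spaces.
Suppose that
\begin{itemize}
\item[(a)] the map \eqref{eq:test} is an equivalence when $V$ is a finite
set, and when $V=BG$ for a finite group $G$;
\item[(b)] for every $n_0$, and every local system $A$ of abelian groups on
$Z_{n_0}$ that is killed by a positive integer, the map
$\varinjlim_{n_0\mid n}H^*(Z_n,A)\to H^*(Z,A)$ is an isomorphism.
\end{itemize}
Then \eqref{eq:test} is an equivalence for every $\pi$-finite $V$.
\end{lemma}

\begin{proof}
Let $\mathcal{C}$ be the class of spaces $V$ for which \eqref{eq:test} is an
equivalence. It is closed under retracts, and also under finite limits,
since these commute with filtered colimits in $\cS$. A space with components
$V_j$, $j\in J$, is a retract of $J\times\prod_jV_j$. By (a) we may
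therefore assume that $V$ is connected.

Put $G=\pi_1V$. We show by induction on $k\geq1$ that the Postnikov
truncation $V_{\leq k}$ lies in $\mathcal{C}$. For $k=1$ this is (a). For
$k\geq2$ let $A$ be the $G$-module $\pi_kV$, and let $K\to BG$ be the
associated bundle with fiber $K(A,k+1)$. The $k$-invariant gives a pullback
square in $\cS$ \cite[Chapter VI]{GJ}
\[
\xymatrix{V_{\leq k}\ar[r]\ar[d] & BG\ar[d]^{\text{zero section}}\\
V_{\leq k-1}\ar[r] & K,}
\]
so it suffices to prove that $K\in\mathcal{C}$.

The map \eqref{eq:test} for $K$ lies over the map \eqref{eq:test} for $BG$,
which is an equivalence. We compare the fibers over a point of the base,
represented by some $\rho\colon Z_{n_0}\to BG$. Let $W$ be $Z$, or $Z_n$
with $n_0\mid n$. The fiber of $\Hom(W,K)\to\Hom(W,BG)$ over $\rho$ is
naturally a loop space, and its homotopy groups are
$\pi_i=H^{k+1-i}(W,\rho^*A)$ for $i\geq0$. Fibers and homotopy groups
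commute with filtered colimits, so by (b) the map on fibers is an
equivalence.
\end{proof}

\section{Sheaves on topological stacks}\label{sec:stacks}

By an \textbf{\'etale stack} we mean a topological stack $\cY=[U/R]$
presented by a groupoid whose source and target maps are local
homeomorphisms, and whose space of objects is locally homeomorphic to open
subsets of finite polyhedra. Sheaves on $\cY$ are sheaves on the site of
local homeomorphisms $W\to\cY$ from topological spaces. Every such $W$ has a
basis of contractible open sets. Morphisms of sheaves can be tested on the
stalks at the points $y\colon *\to\cY$.

The homotopy type $\Pii\cY$ is the realization of the nerve of a presenting
groupoid \cite{No}. As in \cite[Section 3]{CSST}, it is equivalently the
value at $\cY$ of the colimit-preserving functor on hypersheaves that sends
a topological space to its weak homotopy type. Such a functor exists because
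a space is the homotopy colimit of any of its open hypercovers
\cite[Theorem 1.3]{DI}. For an inverse system $(\cY_n)$, possibly constant,
$\Pip$ denotes the profinite completion of $(\Pii\cY_n)$.

We need two standard facts. The first expresses the conditions of Lemma
\ref{lem:criterion} in terms of sheaves (compare \cite{Mo}).

\begin{lemma}\label{lem:dictionary}
Let $\cY$ be an \'etale stack. The following identifications hold, naturally
in $\cY$.
\begin{itemize}
\item[(a)] For a set $S$ we have $\Hom(\Pii\cY,S)=H^0(\cY,S)$. For a
discrete group $G$, the space $\Hom(\Pii\cY,BG)$ is the groupoid of
$G$-torsors on $\cY$.
\item[(b)] A local system $A$ of abelian groups on $\Pii\cY$ defines a
locally constant sheaf $A$ on $\cY$ with the same stalks, and
$H^*(\Pii\cY,A)=H^*(\cY,A)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V$ be $S$ or $BG$. Since $\Pii$ preserves colimits, the presheaves
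\[
W\mapsto\Hom(\Pii W,V)\qquad\text{and}\qquad W\mapsto C^*(\Pii W,A)
\]
on the site of $\cY$ satisfy hyperdescent, and their global sections are
$\Hom(\Pii\cY,V)$ and the cochain complex $C^*(\Pii\cY,A)$.

The map from the constant presheaf $V$ to the first one is an equivalence on
contractible $W$. So the first is the sheafification of the constant
presheaf, which is the constant sheaf $S$ or the stack of $G$-torsors. This
proves (a).

Evaluating the second on contractible $W$ shows that its only cohomology
sheaf is a locally constant sheaf $A$ in degree zero. Its global sections
are therefore $R\Gamma(\cY,A)$. For a map $g\colon\cY'\to\cY$, pullback of
cochains gives a map $A\to Rg_*g^*A$. Such a map is determined by its effect
on cohomology sheaves in degree zero, so it is the unit of adjunction. This
proves (b), including naturality.
\end{proof}

The second fact is proper base change. A map $f\colon Y\to\cY$ from a
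topological space to an \'etale stack is \textbf{proper} if its base change
to an atlas is separated and universally closed. Its \textbf{fiber} at a
point $y$ is the topological space $Y_y=Y\times_\cY *$. If $f$ is proper and
$F$ is an abelian sheaf on $Y$, then restriction gives isomorphisms
\begin{equation}\label{eq:pbc}
(R^qf_*F)_y\cong H^q(Y_y,F),
\end{equation}
and for $q=0$ the same holds for sheaves of sets. Indeed, direct images
commute with restriction to an atlas, where this is the classical theorem
for topological spaces \cite[Tag 09V4]{Stacks}.

\section{Construction of the comparison map}\label{sec:map}

From now on $X$ is a log scheme. Each root stack $\sqrt[n]{X}$ has a
tautological log structure, and hence a Kato-Nakayama stack of its own, with
a projection
\[
\tau_n\colon(\sqrt[n]{X})_\kn\longrightarrow\sqrt[n]{X}_\tp .
\]
See Appendix \ref{app} for this, and for the properties (K1), (K2), (R1) and
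(R2) used below.

\begin{proposition}[{cf. \cite[Section 4]{TV2}}]\label{prop:map}
The map $(\sqrt[n]{X})_\kn\to X_\kn$ induced by $\sqrt[n]{X}\to X$ is an
equivalence of topological stacks.
\end{proposition}

\begin{proof}
By (K1) and (R2) the claim is \'etale local on $X$. We may thus assume that
there is a chart $X\to\Spec\bC[P]$ with $P$ fine, saturated and sharp. Then
$(\sqrt[n]{X})_\kn=[(X_n)_\kn/\mu_n(P)]$ in the notation of (R2), and we
must show that $(X_n)_\kn\to X_\kn$ is a $\mu_n(P)$-torsor. By (K1), this
map is a base change of the restriction map
\[
\Hom(\tfrac1nP,\bR_{\geq0})\times\Hom(\tfrac1nP,S^1)\longrightarrow
\Hom(P,\bR_{\geq0})\times\Hom(P,S^1).
\]
On the first factor this is a homeomorphism, because $t\mapsto t^n$ is an
automorphism of the topological monoid $\bR_{\geq0}$. On the second it is a
surjective homomorphism of compact tori with finite kernel $\mu_n(P)$. The
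group $\mu_n(P)$ acts trivially on the first factor and by translation on
the second, so the map is a torsor.
\end{proof}

The Kato-Nakayama construction and its projection are functorial. Applied to
the inverse system of log stacks $(\sqrt[n]{X})_n$, they give maps of
inverse systems
\[
X_\kn\longleftarrow\bigl((\sqrt[n]{X})_\kn\bigr)_n
\xrightarrow{\ (\tau_n)\ }\bigl(\sqrt[n]{X}_\tp\bigr)_n ,
\]
where the system on the left is constant. The left arrow is an equivalence
by Proposition \ref{prop:map}. Inverting it defines the \textbf{comparison
map}
\[
\Phi_X=(\Phi_n)_n\colon X_\kn\longrightarrow\sqrt[\infty]{X}_\tp .
\]

\begin{remark}\label{rmk:same}
Over a chart, $\Phi_n$ is the map
$X_\kn\simeq[(X_n)_\kn/\mu_n(P)]\to[(X_n)_\an/\mu_n(P)]$. It classifies the
torsor $(X_n)_\kn\to X_\kn$ with its equivariant map to $(X_n)_\an$, and
this description is natural for morphisms of charts. The map of
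\cite[Section 4]{CSST} is defined as the colimit of these same local maps
over all charts, so it agrees with ours.
\end{remark}

\section{The topology of the fibers}\label{sec:fibers}

We abbreviate $Y=X_\kn$ and $\cY_n=\sqrt[n]{X}_\tp$, so that $\cY_1=X_\an$.
For a point $y$ of $\cY_n$ we denote by $T_y$ the fiber of
$\Phi_n\colon Y\to\cY_n$ at $y$.

\begin{lemma}\label{lem:fibers}
The maps $\Phi_n$ are proper. If $y$ is a point of $\cY_{mn}$ with image
$y'$ in $\cY_n$, then there are homeomorphisms
$T_y\cong(S^1)^r\cong T_{y'}$, for some $r\geq0$, under which the natural
map $T_y\to T_{y'}$ is $z\mapsto z^m$.
\end{lemma}

\begin{proof}
By construction we may replace the maps $\Phi_n$ by the projections
$\tau_n$, which are proper by (K2). Let $x$ be the image of $y$ in $X$, and
put $\Lambda=\overline{M}{}^\gp_x\cong\bZ^r$. By (K2) and (R1), the fibers
$T_y$ and $T_{y'}$ are torsors under the source and the target of the
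restriction homomorphism
\[
\Hom(\tfrac1{mn}\Lambda,S^1)\longrightarrow\Hom(\tfrac1n\Lambda,S^1),
\]
and $T_y\to T_{y'}$ is equivariant. Choosing a point of $T_y$ and its image
in $T_{y'}$ as origins identifies $T_y\to T_{y'}$ with this homomorphism. A
basis $(e_i)$ of $\Lambda$ gives bases $(e_i/mn)$ and $(e_i/n)$ of the two
lattices, and in the resulting coordinates the homomorphism is
$z\mapsto z^m$.
\end{proof}

\begin{example}
For the standard log point, $Y=S^1$ and $\cY_n=B\mu_n$. The fiber of
$\Phi_n$ is the connected $n$-fold cover of the circle. The $mn$-fold cover
maps to the $n$-fold cover with degree $m$.
\end{example}

\section{The equivalence}\label{sec:equiv}

We now verify the two conditions of Lemma \ref{lem:criterion}. From here on,
log geometry enters only through Lemma \ref{lem:fibers}.

Let $L$ be a sheaf of sets on $\cY_n$. The restriction of $\Phi_n^*L$ to
$T_y$ is the constant sheaf with value $L_y$, and $T_y$ is nonempty and
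connected. By \eqref{eq:pbc}, the unit of adjunction is therefore an
isomorphism
\begin{equation}\label{eq:unit}
L\xrightarrow{\ \sim\ }\Phi_{n*}\Phi_n^*L .
\end{equation}

\begin{lemma}\label{lem:torsors}
Let $S$ be a set and $G$ a finite group of order $m$. For every $n$, the map
$H^0(\cY_n,S)\to H^0(Y,S)$ is bijective, and $\Phi_n^*$ is fully faithful on
$G$-torsors. Every $G$-torsor on $Y$ is the pullback of a $G$-torsor on
$\cY_m$.
\end{lemma}

\begin{proof}
By \eqref{eq:unit} the functor $\Phi_n^*$ is fully faithful on sheaves of
sets, which gives the first two claims.

Let $E$ be a $G$-torsor on $Y$, and let $y$ be a point of $\cY_m$ with image
$x$ in $\cY_1$. The map $T_y\to Y$ factors through $T_x$. By Lemma
\ref{lem:fibers}, the monodromy of $E$ on $T_y$ is then a composite
$\bZ^r\xrightarrow{m}\bZ^r\to G$, and so it is trivial. Hence $G$ acts
simply transitively on the stalk $(\Phi_{m*}E)_y=H^0(T_y,E)$. As this holds
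for all $y$, the sheaf $\Phi_{m*}E$ is a $G$-torsor. The counit
$\Phi_m^*\Phi_{m*}E\to E$ is a map of $G$-torsors, hence an isomorphism.
\end{proof}

\begin{lemma}\label{lem:cohomology}
Let $A$ be an abelian sheaf on $\cY_{n_0}$ killed by an integer $m\geq1$.
Then pullback induces an isomorphism
\[
\varinjlim_{n_0\mid n}H^*(\cY_n,A)\xrightarrow{\ \sim\ }H^*(Y,A).
\]
\end{lemma}

\begin{proof}
For the multiples $n$ of $n_0$, consider the Leray spectral sequences
\[
E_2^{p,q}(n)=H^p(\cY_n,R^q\Phi_{n*}A)\ \Longrightarrow\ H^{p+q}(Y,A).
\]
They form a directed system, whose transition maps are the identity on the
abutment. If $g\colon\cY_{mn}\to\cY_n$ is the projection, the transition map
$E_2^{p,q}(n)\to E_2^{p,q}(mn)$ is pullback along $g$, followed by the map
induced by
\[
\beta\colon g^*R^q\Phi_{n*}A\longrightarrow R^q\Phi_{mn*}A .
\]
Let $y$ be a point of $\cY_{mn}$ and $y'=g(y)$. By \eqref{eq:pbc}, the stalk
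of $\beta$ at $y$ is the pullback
\[
H^q(T_{y'},A_{y'})\longrightarrow H^q(T_y,A_{y'}),
\]
with constant coefficients. Since
$H^q((S^1)^r,A_{y'})=\Hom(\bigwedge^q\bZ^r,A_{y'})$, Lemma \ref{lem:fibers}
identifies this map with multiplication by $m^q$. Thus $\beta=0$ for $q>0$,
and consequently $\varinjlim_nE_2^{p,q}(n)=0$ for $q>0$.

Filtered colimits are exact, so the colimit of these first quadrant spectral
sequences is a spectral sequence converging to $H^*(Y,A)$. It is
concentrated in the row $q=0$, so its edge maps are isomorphisms. By
\eqref{eq:unit} we have $E_2^{p,0}(n)=H^p(\cY_n,A)$, and the edge map is
pullback along $\Phi_n$.
\end{proof}

\begin{theorem}\label{thm:main}
For every fine saturated log scheme $X$ locally of finite type over $\bC$,
the map
\[
\Pip(\Phi_X)\colon\Pip(X_\kn)\longrightarrow
\Pip\bigl(\sqrt[\infty]{X}_\tp\bigr)
\]
is an equivalence of profinite spaces.
\end{theorem}

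\begin{proof}
Apply Lemma \ref{lem:criterion} to $\Pii Y\to(\Pii\cY_n)$. In view of Lemma
\ref{lem:dictionary}, condition (a) follows from Lemma \ref{lem:torsors} and
condition (b) from Lemma \ref{lem:cohomology}.
\end{proof}

\begin{remark}
The finiteness of a group was used only to find an integer $m$ such that all
its $m$-th powers are trivial. The proof therefore shows that
$\varinjlim_n\Hom(\Pii\cY_n,V)\simeq\Hom(\Pii X_\kn,V)$ for every connected
space $V$ with finitely many nonzero homotopy groups, each of finite
exponent.
\end{remark}

\section{The \'etale homotopy type of the infinite root stack}
\label{sec:etale}

In \cite[Theorem 7.3]{CSST} the main theorem is combined with Carchedi's
Riemann existence theorem \cite{Ca}. The latter gives, for a stack $\cX$ on
affine schemes of finite type over $\bC$, a natural equivalence between the
profinite \'etale homotopy type of $\cX$ and $\Pip(\cX_\tp)$. It plays no
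part in the proof above. Applying it to each $\sqrt[n]{X}$ and passing to
the limit, one recovers the same consequence.

\begin{corollary}
The profinite \'etale homotopy type of the pro-stack $\sqrt[\infty]{X}$ is
canonically equivalent to $\Pip(\sqrt[\infty]{X}_\tp)$ and to $\Pip(X_\kn)$.
\qed
\end{corollary}

\appendix

\section{Background on log geometry}\label{app}

A log scheme has, \'etale locally, a \textbf{chart}: a strict morphism to
$\Spec\bC[P]$ for a fine, saturated and sharp monoid $P$. The group $P^\gp$
and the stalks of $\overline{M}{}^\gp$ are free abelian of finite rank.

\subsection{Kato-Nakayama spaces}

Kato and Nakayama attach to a log scheme $U$, functorially, a topological
space $U_\kn$ and a map $\tau\colon U_\kn\to U_\an$ with the following
properties \cite[(1.2) and Lemma 1.3]{KN}.

\begin{itemize}
\item[(K1)] If $U'\to U$ is strict, then
$U'_\kn=U'_\an\times_{U_\an}U_\kn$. For $U=\Spec\bC[P]$, the map $\tau$ is
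the map $\Hom(P,\bR_{\geq0}\times S^1)\to\Hom(P,\bC)$ induced by
$(t,z)\mapsto tz$.
\item[(K2)] The map $\tau$ is proper. Its fiber over a $\bC$-point $y$
consists of the homomorphisms $(y^*M)^\gp\to S^1$ that restrict to
$z\mapsto z/|z|$ on $\bC^\times$, where $y^*M$ is the log structure induced
on $\Spec\bC$. The fiber is thus a torsor under the compact torus
$\Hom(\overline{M}{}^\gp_y,S^1)$. A morphism of log schemes acts on the
fibers, and on these tori, by precomposition.
\end{itemize}

If $U$ is affine and has a chart, then (K1) and a choice of generators of
$P$ exhibit $U_\an$ and $U_\kn$ as closed semialgebraic subsets of Euclidean
spaces. Such sets admit locally finite triangulations \cite{Lo}. So for any
$U$, both spaces satisfy the local condition of Section \ref{sec:stacks}.

\subsection{Log stacks}

Let $\cX=[U/R]$ be a log Deligne-Mumford stack, presented by a groupoid of
log schemes with strict \'etale source and target. By (K1), the functor
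$(-)_\kn$ takes strict \'etale covers to surjective local homeomorphisms and
preserves base change along strict maps, just as $(-)_\an$ does. Hence the
\'etale stacks
\[
\cX_\tp=[U_\an/R_\an]\qquad\text{and}\qquad\cX_\kn=[U_\kn/R_\kn],
\]
and the map $\tau\colon\cX_\kn\to\cX_\tp$, are independent of the
presentation. They are functorial in $\cX$, because morphisms and
$2$-morphisms of stacks are represented by functors and natural
transformations of groupoids after refining the atlas (see also
\cite[Section 4]{TV2}). Since $R_\kn=R_\an\times_{U_\an}U_\kn$, the base
change of $\tau$ to the atlas $U_\an$ is $U_\kn\to U_\an$. Therefore (K2)
and the first assertion of (K1) hold for such stacks as well.

\subsection{Root stacks}

The log structure of $X$ is equivalent to a symmetric monoidal functor, with
trivial kernel, from $\overline{M}$ to line bundles with a section
\cite[Theorem 3.6]{BV}. The \textbf{root stack} $\sqrt[n]{X}$ classifies the
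extensions of this functor to $\frac1n\overline{M}$. The \textbf{infinite
root stack} $\sqrt[\infty]{X}$ is the inverse system $(\sqrt[n]{X})_n$, and
$\sqrt[\infty]{X}_\tp$ is the inverse system $(\sqrt[n]{X}_\tp)_n$. The
universal extension defines the tautological log structure of $\sqrt[n]{X}$.
We use the following properties (\cite[Section 4]{BV},
\cite[Section 3]{TV1}).

\begin{itemize}
\item[(R1)] The stacks $\sqrt[n]{X}$ form an inverse system of log
Deligne-Mumford stacks, with $\sqrt[1]{X}=X$. The characteristic sheaf of
$\sqrt[n]{X}$ is the pullback of $\frac1n\overline{M}$, and the transition
maps induce the inclusions
$\frac1n\overline{M}\subseteq\frac1{mn}\overline{M}$.
\item[(R2)] Root stacks commute with strict base change. A chart
$X\to\Spec\bC[P]$ gives an equivalence of log stacks
\[
\sqrt[n]{X}\simeq[X_n/\mu_n(P)],\qquad
X_n=X\times_{\Spec\bC[P]}\Spec\bC[\tfrac1nP].
\]
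Here $X_n$ has the log structure pulled back from $\Spec\bC[\frac1nP]$, and
$\mu_n(P)=\Hom(\frac1nP^\gp/P^\gp,\bC^\times)$ acts on that factor as a
subgroup of its torus.
\end{itemize}

\end{document}
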